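\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\QK}{\mathrm{QK}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Kpt}{\mathrm{Rep}_{\T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bbV}{\mathbf{V}}
\newcommand{\ly}{\lambda_y(\cQ^\vee)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Quantum K-theory from a change of Schubert basis]
{Quantum K-theory of Grassmannians from a change of Schubert basis}
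\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14N35, 82B23; Secondary: 14M15, 14N15}
\keywords{Quantum K-theory, Yang-Baxter algebra, Grassmannians, Schubert classes}

\begin{abstract}
Gorbounov, Korff and Mihalcea identified the generators of a five-vertex
Yang-Baxter algebra with multiplication and convolution operators on the
equivariant quantum K-rings of the Grassmannians $\Gr(k,n)$. We give a short
proof of their theorem. The monodromy matrix is the transition matrix between
two Schubert bases for the Grassmannians of $\C^{n+1}$, and its four entries are
found by applying one restriction map and two convolutions to this change of
basis. The same argument gives a quadratic relation which, together with the
`quantum=classical' theorem of Buch and Mihalcea, determines the quantum
product in all degrees. No product of Schubert classes and no lattice
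configuration has to be calculated.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The quantum Schubert calculus of Grassmannians is governed by an exactly
solvable five-vertex model. For equivariant quantum K-theory, as defined by
Givental and Lee \cite{Giv,Lee}, the model was introduced by Gorbounov and Korff
\cite{GK}. The ring which they constructed from it was identified with the
geometric one by means of the Chevalley formula of \cite{BCMP}. Gorbounov, Korff
and Mihalcea \cite{GKM} then gave a geometric meaning to the entire monodromy
matrix of the model, extending the cohomological results of \cite{GKS}. Their
theorem is the basis of the formulae for structure constants in \cite{GKM2}.

The proof in \cite{GKM} calculates the two sides separately on the class of a
point, and propagates the equality by left Demazure operators. Our aim is to
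obtain both sides from a single construction. We adjoin to $\C^n$ a basis vector
$f_0$ whose weight is, up to sign, the spectral parameter. Moving $f_0$ from the
end of the basis to the beginning changes the Schubert classes, and the matrix
of this change is the monodromy matrix. Table~\ref{table} summarizes the
resulting dictionary.

\begin{table}[ht]
\centering
\begin{tabular}{||c|c||}
\hline
{\bf Grassmannians of $\C^n\oplus\C f_0$} & {\bf Five-vertex model}\\
\hline\hline
weight of $f_0$ & spectral parameter $-y$\\ \hline
exchanging two adjacent basis vectors & $R$-matrix\\ \hline
moving $f_0$ past $f_n,\dots,f_1$ & monodromy matrix $T(y)$\\ \hline
self-intersection of the locus $\{W\ni f_0\}$ & the entry $t_{00}(y)$\\ \hline
convolutions do not depend on the basis & formulae for $t_{01},t_{10},t_{11}$\\ \hline
\end{tabular}
\medskip
\caption{Dictionary.}\label{table}
\end{table}

\subsection{Statement of results}
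Let $\T=(\C^*)^n$ act on $\C^n$ with weights $\ve_1,\dots,\ve_n$. Write
$\cQ_{n-k}$, or simply $\cQ$, for the tautological quotient bundle on
$\Gr(k,n)$, and put $\ly=\sum_i y^i[\wedge^i\cQ^\vee]$. The entries
$t_{ij}=t_{ij}(y)$ of the monodromy matrix act on a free module
$\bbV_n=\bigoplus_k V_{k,n}$ with spin basis $\{v_\lambda\}$; see
\S\ref{sec:monodromy}. Let $\Phi$ be the isomorphism which sends
$v_\lambda\in V_{k,n}$ to the Schubert class $\cO_\lambda$ on $\Gr(k,n)$. The
projections
\[ \Gr(k,n)\xleftarrow{\ p_1\ }\Fl(k,k+1;n)\xrightarrow{\ p_2\ }\Gr(k+1,n) \]
define convolutions $U=(p_2)_*p_1^*$ and $D=(p_1)_*p_2^*$, which raise and lower
$k$. We prove the following, which is \cite[Thm.~1.1]{GKM}.

\begin{thm}[Gorbounov, Korff, Mihalcea]\label{thm:main}
\leavevmode
\begin{enumerate}
\item For $1\le k\le n$ and $v_\lambda\in V_{k,n}$, one has in
$\QK_\T(\Gr(k,n))[y]$
\[ \Phi\bigl((t_{00}+q\,t_{11})v_\lambda\bigr)
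   =\lambda_y(\cQ_{n-k}^\vee)\star\cO_\lambda . \]
\item For $0\le k\le n-1$, $v_\lambda\in V_{k,n}$ and $v_\mu\in V_{k+1,n}$, one has
\begin{align*}
\Phi(t_{10}v_\lambda)&=\lambda_y(\cQ^\vee_{n-k-1})\cdot U(\cO_\lambda)
   -U\bigl(\lambda_y(\cQ^\vee_{n-k})\cdot\cO_\lambda\bigr),\\
\Phi(t_{01}v_\mu)&=D\bigl(\lambda_y(\cQ^\vee_{n-k-1})\cdot\cO_\mu\bigr).
\end{align*}
\end{enumerate}
\end{thm}

The range of $k$ in (1) is left implicit in \cite{GKM}. The value $k=0$ has to
be excluded, because there the operator is $\ly+q$; see Remark~\ref{rmk:zero}.

Part (2) is proved in \S\ref{sec:entries}, by requiring that $U$ and $D$ commute
with the change of basis. This also gives the identities
\[ t_{11}=D\,t_{10},\qquad t_{10}\,U=0 . \]
The second one collapses the commutator of $t_{00}$ with $U^d$ to a single term.
The Gromov-Witten invariants of degree $d$ are expressed through $U^d$, so part
(1) follows in a few lines; see \S\ref{sec:QK}.

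As in \cite{GKM}, the input from Gromov-Witten theory is the
`quantum=classical' theorem of Buch and Mihalcea \cite{BM}. Apart from it we
quote only standard K-theory, including the two push-forward statements in
\S\ref{sec:schubert}. We use no result of \cite{GKM} or \cite{GK}. In
particular, the argument does not need the Yang-Baxter equation, the graphical
calculus, Demazure operators on quantum K-theory, Grothendieck polynomials, the
cohomology of Schur bundles, or a separate vanishing theorem for the powers
$q^d$ with $d\ge2$.

Several of the ideas come from earlier work. Maulik and Okounkov
\cite[Ch.~4]{MO} construct $R$-matrices for quiver varieties by changing a
chamber, and recognize their vacuum matrix elements as classical
multiplications. Proposition~\ref{prop:change} and Theorem~\ref{thm:entries}(a)
adapt this idea to Schubert classes. For a geometric construction of the
five-vertex $R$-matrices in cohomology, see \cite{GKS}. Lemma~\ref{lem:exchange}
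is the known formula for the left Weyl group action \cite[Prop.~5.5]{MNS}, and
versions of Lemma~\ref{lem:UD} and Proposition~\ref{prop:GW} appear in
\cite{BM}, \cite[\S5]{GMSZ} and \cite[\S6]{GKM}. We include proofs of all
three. What appears to be new is the derivation of the remaining entries from
the change of basis, and the use of $t_{10}U=0$ to obtain the quantum product.
We also mention the recent Pieri rules for the equivariant quantum K-theory of
flag manifolds \cite{FGLX,NNS}. These are more general than part (1), and rest
on the K-theoretic Peterson isomorphism and on semi-infinite flag manifolds,
respectively.

\section{Preliminaries}
\subsection{Notation and conventions}
Varieties are complex, reduced and irreducible. The standard basis of $\C^n$ is
$f_1,\dots,f_n$, the vector $f_i$ has weight $\ve_i$, and
$\Kpt=\Z[\ve_1^{\pm1},\dots,\ve_n^{\pm1}]$. We use base change, the projection
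formula, Koszul resolutions and the self-intersection formula in equivariant
K-theory; see \cite[Ch.~5]{CG}. The equivariant Euler characteristic $\chi$
gives a nondegenerate pairing $\langle a,b\rangle=\chi(a\cdot b)$ on the
K-theory of each Grassmannian. All our operators are polynomial in $y$, so it is
harmless to invert $y$. We set
\[ \K_k=\K_\T(\Gr(k,n))[y^{\pm1}]\quad(0\le k\le n),\qquad \K_{-1}=\K_{n+1}=0 . \]

\subsection{Schubert varieties}\label{sec:schubert}
Let $E$ be a representation of a torus, with an ordered basis $x_1,\dots,x_N$ of
weight vectors. Put $E^m=\langle x_m,\dots,x_N\rangle$, with $E^{N+1}=0$. For a
$01$-word $J=j_1\cdots j_N$ with $k$ zeros, let $r_m(J)$ be the number of zeros
among $j_m,\dots,j_N$. The Schubert variety
\begin{equation}\label{E:schubert}
X_J=\{V\in\Gr(k,E):\ \dim(V\cap E^m)\ge r_m(J)\text{ for all }m\}
\end{equation}
is the closure of the orbit of $\bfe_J=\langle x_m: j_m=0\rangle$ under the Borel
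subgroup preserving the flag $E^\bullet$. On this orbit all the inequalities are
equalities. The classes $\cO_J=[\cO_{X_J}]$ are a basis of the equivariant
K-theory of $\Gr(k,E)$ over the representation ring. For the basis
$f_1,\dots,f_n$ of $\C^n$, the class $\cO_\lambda$ of \cite{GKM} is $\cO_J$,
where $J$ has its zeros in the positions $\lambda_i+k-i+1$.

We quote two standard facts; see \cite[\S\S3.3--3.4]{BK} for the first and
\cite[Thm.~3.1]{BM} for the second, which is a consequence of a theorem of
Koll\'ar.
\begin{enumerate}
\item[(F1)] Schubert varieties have rational singularities. If $\pi$ is a
projection of partial flag manifolds, then images and preimages of Schubert
varieties are Schubert varieties, and for these
$\pi_*[\cO_\Omega]=[\cO_{\pi(\Omega)}]$ and
$\pi^*[\cO_{\Omega'}]=[\cO_{\pi^{-1}(\Omega')}]$.
\item[(F2)] If $h:M\to M'$ is a surjective equivariant morphism of projective
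varieties with rational singularities, and its general fibre is irreducible and
rational, then $h_*[\cO_M]=[\cO_{M'}]$.
\end{enumerate}

\subsection{The monodromy matrix}\label{sec:monodromy}
Let $v_0,v_1$ be the basis of a free module of rank two. The five-vertex
$R$-matrix acts on its tensor square by
\begin{equation}\label{E:R}
R(z)(v_i\otimes v_j)=
\begin{cases}
z\,v_1\otimes v_0+(1-z)\,v_0\otimes v_1 & (i,j)=(0,1),\\
v_j\otimes v_i & \text{otherwise.}
\end{cases}
\end{equation}
Let $\bbV_n$ be the free $\Kpt[y^{\pm1}]$-module on the vectors
$v_J=v_{j_n}\otimes\cdots\otimes v_{j_1}$, and let $V_{k,n}$ be spanned by those
for which $J$ has $k$ zeros. Adjoin an auxiliary tensor factor on the left, and
let $R_m$ denote $R(-y/\ve_m)$ acting on the auxiliary factor and on the factor
which carries $j_m$. The monodromy matrix and its entries are defined by
\begin{equation}\label{E:T}
T(y)=R_1R_2\cdots R_n,\qquad
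T(y)(v_j\otimes v)=v_0\otimes t_{0j}v+v_1\otimes t_{1j}v .
\end{equation}
These are the operators of \cite[\S8]{GKM}. From now on we identify $V_{k,n}$
with $\K_k$ through $\Phi(v_J)=\cO_J$. Since $R(z)$ preserves the number of
zeros, $t_{ij}$ maps $\K_k$ to $\K_{k+i-j}$.

\section{Convolutions and the $R$-matrix on Schubert classes}
In this section $E$ is any representation as in \S\ref{sec:schubert}, and $u_m$
is the weight of $x_m$. The operators $U$ and $D$ make sense for the
Grassmannians of $E$, and their definition does not involve a basis. By the
projection formula they are adjoint: $\langle a,Ub\rangle=\langle Da,b\rangle$.

\begin{lemma}\label{lem:UD}
Let $J^+$ be obtained from $J$ by changing the first $1$ to $0$, and $J^-$ by
changing the last $0$ to $1$, whenever such a letter exists. Then
\[ U\cO_J=\cO_{J^+},\qquad D\cO_J=\cO_{J^-}. \]
Moreover, $DU=UD$ on the K-theory of $\Gr(k,E)$ for $0<k<N$.
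\end{lemma}
\begin{proof}
By (F1) we only have to identify two images. Let the first $1$ of $J$ be in
position $i$. The conditions \eqref{E:schubert} for $J^+$ are automatic for
$m\le i$, and agree with those for $J$ for $m>i$. Hence
$p_2p_1^{-1}(X_J)\subset X_{J^+}$. The left side is closed, Borel-stable and
contains $\bfe_{J^+}$, so equality holds. Similarly,
$r_m(J^-)=\max(r_m(J)-1,0)$ gives $p_1p_2^{-1}(X_J)\subset X_{J^-}$, and the left
side contains $\bfe_{J^-}$.

If the first $1$ of $J$ precedes the last $0$, then both $DU$ and $UD$
interchange these two letters. Otherwise $J=0\cdots01\cdots1$, and both fix
$\cO_J$.
\end{proof}

\begin{lemma}\label{lem:exchange}
Fix $m<N$ and put $z=u_{m+1}/u_m$. Let $\cO'_J$ be the Schubert classes for the
basis in which $x_m$ and $x_{m+1}$ are interchanged, and let $sJ$ be the word $J$
with $j_m$ and $j_{m+1}$ interchanged. Then
\[ \cO_J=\begin{cases}
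z\,\cO'_J+(1-z)\,\cO'_{sJ} & j_mj_{m+1}=10,\\
\cO'_J & \text{otherwise.}\end{cases} \]
\end{lemma}
\begin{proof}
The subspaces $H$ with $E^{m+2}\subsetneq H\subsetneq E^m$ form a projective line
$\bP^1$. Let $X_J(H)$ be the Schubert variety for the flag in which $E^{m+1}$ is
replaced by $H$. The two flags of the lemma correspond to $H_0=E^{m+1}$ and
$H_\infty=E^{m+2}\oplus\C x_m$. The condition $\dim(V\cap H)\ge r_{m+1}(J)$
follows from the condition on $E^m$ if $j_m=0$, and from the condition on
$E^{m+2}$ if $j_{m+1}=1$. In these cases $X_J(H)$ does not depend on $H$, which
proves the second line.

Let $j_mj_{m+1}=10$, and consider $\Sigma=\{(H,V):V\in X_J(H)\}$. This is a
locally trivial fibration over $\bP^1$ with fibre $X_J$, so it has rational
singularities. Omitting the condition on $H$ from the definition of $X_J(H)$
leaves $X_{sJ}$. The projection $\Sigma\to X_{sJ}$ is birational, because over
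the open orbit the only choice for $H$ is $E^{m+2}+(V\cap E^m)$. By (F2) it
sends $[\cO_\Sigma]$ to $\cO_{sJ}=\cO'_{sJ}$.

Let $\cL$ be the line bundle on $\bP^1$ with fibre $H/E^{m+2}$. The two points
have classes $[H_0]=1-\cL/u_m$ and $[H_\infty]=1-\cL/u_{m+1}$, and therefore
\[ [H_0]=z\,[H_\infty]+(1-z). \]
Pull this identity back along the flat map $\Sigma\to\bP^1$ and push it forward
to the Grassmannian.
\end{proof}

\section{On and off-diagonal operators from a change of basis}\label{sec:entries}
Let $E=\C^n\oplus\C f_0$. Enlarge the torus to $\T\times\C^*$, where the new
factor acts on $f_0$ alone, with weight $\ve_0$, and put
\[ y=-\ve_0 . \]
Then $\K_{\T\times\C^*}(\Gr(k,n))=\K_k$. For $0\le m\le n$, write $\cO^{(m)}$ for
the Schubert classes on the Grassmannians of $E$ defined by the ordered basis
$f_1,\dots,f_m,f_0,f_{m+1},\dots,f_n$. For $i,j\in\{0,1\}$, define linear maps on
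$\bigoplus_k\K_k$ which append a letter at either end of a word:
\[ \alpha_j(\cO_J)=\cO^{(n)}_{Jj},\qquad \beta_i(\cO_J)=\cO^{(0)}_{iJ}. \]
The classes $\cO^{(0)}_{iJ}$ are a basis, so $\beta_0(a)+\beta_1(b)$ determines
$a$ and $b$.

\begin{prop}\label{prop:change}
For $j=0,1$ one has
\begin{equation}\label{E:change}
\alpha_j=\beta_0\,t_{0j}+\beta_1\,t_{1j}.
\end{equation}
\end{prop}
\begin{proof}
Define linear maps $\Psi_m$ by
$\Psi_m(v_j\otimes v_J)=\cO^{(m)}_{j_1\cdots j_m\,j\,j_{m+1}\cdots j_n}$. Apply
Lemma~\ref{lem:exchange} to the adjacent vectors $f_m,f_0$, so that
$z=-y/\ve_m$. The letters in these two positions are read as (spin, auxiliary)
by $\Psi_m$ and as (auxiliary, spin) by $\Psi_{m-1}$. The two cases of the lemma
are thus the two cases of \eqref{E:R}, that is, $\Psi_m=\Psi_{m-1}R_m$. Hence
$\Psi_n=\Psi_0R_1\cdots R_n=\Psi_0T(y)$, which is \eqref{E:change}.
\end{proof}

\begin{thm}\label{thm:entries}
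The following identities hold on $\K_k$.
\begin{enumerate}
\item[(a)] $t_{00}$ is the classical multiplication by $\ly$.
\item[(b)] If $k<n$, then $t_{10}=t_{00}U-Ut_{00}$ and $t_{10}U=0$.
\item[(c)] If $k>0$, then $t_{01}=Dt_{00}$ and $t_{11}=Dt_{10}$.
\end{enumerate}
\end{thm}
\begin{proof}
We apply a restriction map, then $U$, then $D$ to the case $j=0$ of
\eqref{E:change}.

(a) The open set $\Omega=\{W\in\Gr(k+1,E):W\not\subset\C^n\}$ is the total space
of the vector bundle $\operatorname{Hom}(\C f_0,\cQ)$ over $\Gr(k,n)$. Its
projection is $\rho(W)=W\cap\C^n$ and its zero section is
$\iota(V)=V\oplus\C f_0$. We read off the following from \eqref{E:schubert}.
When $f_0$ comes last, $X_{J0}=\iota(X_J)$. When $f_0$ comes first,
$X_{0J}\cap\Omega=\rho^{-1}(X_J)$, while a Schubert variety whose word begins
with $1$ does not meet $\Omega$. Therefore
\[ \alpha_0=\iota_*,\qquad \iota^*\beta_0=\mathrm{id},\qquad \iota^*\beta_1=0, \]
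and \eqref{E:change} gives $t_{00}=\iota^*\iota_*$. By the self-intersection
formula this is multiplication by $\lambda_{-1}(\ve_0\cQ^\vee)=\ly$.

(b) By Lemma~\ref{lem:UD} we have $U\beta_1=\beta_0$. On words which contain a
$1$, we also have $U\alpha_0=\alpha_0U$ and $U\beta_0=\beta_0U$. Hence
\[ \beta_0\,t_{00}U+\beta_1\,t_{10}U=\alpha_0U=U\alpha_0=\beta_0\,(Ut_{00}+t_{10}). \]
Compare the coefficients of $\beta_0$ and of $\beta_1$.

(c) By Lemma~\ref{lem:UD} we have $D\alpha_0=\alpha_1$. On words which contain a
$0$, we also have $D\beta_i=\beta_iD$. Hence
\[ \beta_0\,t_{01}+\beta_1\,t_{11}=\alpha_1=D\alpha_0=\beta_0\,Dt_{00}+\beta_1\,Dt_{10}, \]
and we compare coefficients again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Substitute (a) into $t_{10}=t_{00}U-Ut_{00}$ on $\K_k$ and into $t_{01}=Dt_{00}$
on $\K_{k+1}$.
\end{proof}

\section{Quantum K-products; proof of the main theorem}\label{sec:QK}
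\subsection{Definitions}
Let $0<k<n$. Denote by $\langle a,b,c\rangle_d$ the equivariant K-theoretic
Gromov-Witten invariants of $\Gr(k,n)$ of genus $0$ and degree $d$. The
two-point invariants are $\langle a,b\rangle_d=\langle 1,a,b\rangle_d$, and
$\langle a,b,c\rangle_0=\chi(abc)$. The quantum pairing and the quantum product
are defined by \cite{Giv,Lee}
\begin{equation}\label{E:QK}
(a,b)_{\QK}=\sum_{d\ge0}q^d\langle a,b\rangle_d,\qquad
(c\star a,b)_{\QK}=\sum_{d\ge0}q^d\langle c,a,b\rangle_d .
\end{equation}
The quantum pairing is nondegenerate, since it is so modulo $q$.

\subsection{Quantum=classical}
For a degree $d\ge1$, put $e=\min(d,n-k)$ and $l=\max(k-d,0)$. Let
$Z=\Fl(l,k,k+e;n)$ and $Y=\Fl(l,k+e;n)$, with projections
\[ \Gr(k,n)\xleftarrow{\ p\ }Z\xrightarrow{\ g\ }Y\xrightarrow{\ \pi\ }\Gr(k+e,n), \]
and write $\tilde a=g_*p^*a$.

\begin{thm}[Buch, Mihalcea {\cite[Thm.~4.2]{BM}}]\label{thm:qcl}
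For $a,b,c\in\K_\T(\Gr(k,n))$ one has
$\langle a,b,c\rangle_d=\chi(Y,\tilde a\cdot\tilde b\cdot\tilde c)$.
\end{thm}

\begin{prop}\label{prop:GW}
For $a,b\in\K_\T(\Gr(k,n))$, $d\ge0$ and $e=\min(d,n-k)$,
\[ \langle\ly,a,b\rangle_d=\langle t_{00}U^ea,\,U^eb\rangle,\qquad
   \langle a,b\rangle_d=\langle U^ea,\,U^eb\rangle . \]
\end{prop}
\begin{proof}
The second formula is the case $y=0$ of the first, and the first is clear for
$d=0$. Let $d\ge1$. By Theorem~\ref{thm:qcl}, Theorem~\ref{thm:entries}(a) and
the projection formula for $\pi$, it suffices to prove
\begin{equation}\label{E:two}
g_*p^*\lambda_y(\cQ_{n-k}^\vee)=\pi^*\lambda_y(\cQ_{n-k-e}^\vee)
\qquad\text{and}\qquad
\pi_*(\tilde a\cdot\tilde b)=U^ea\cdot U^eb .
\end{equation}

Both sides of the first identity are polynomials in $y$ of degree less than $n$,
with coefficients in a free $\Kpt$-module. It is therefore enough to compare
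them at the $n$ values $y=-\ve_i$. The vector $f_i$ gives a section of
$\ve_i^{-1}\cQ$, and by its Koszul resolution $\lambda_{-\ve_i}(\cQ^\vee)$ is the
class of the locus of subspaces containing $f_i$. This locus is a Schubert
variety for a reordered basis. Since $l<k$, we have
$g(p^{-1}\{V\ni f_i\})=\pi^{-1}\{B\ni f_i\}$, and (F1) gives the identity.

For the second identity, let $G=\Gr(k+e,n)$ and $F=\Fl(k,k+e;n)$. The push-pull
through $F$ equals $U^e$: by (F1), both send $\cO_J$ to the class of the locus
of those $B\in G$ which contain a member of $X_J$. Consider the morphism of
smooth projective varieties
\[ h:Z\times_YZ\to F\times_GF,\qquad
   (A\subset V,V'\subset B)\mapsto(V,V'\subset B). \]
Its fibres are the Grassmannians $\Gr(l,V\cap V')$, which are nonempty because
$\dim(V\cap V')\ge\max(k-e,0)\ge l$. Thus $h_*1=1$ by (F2). Let $\kappa$ be the
class on $F\times_GF$ obtained by multiplying the pull-backs of $a$ through $V$
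and of $b$ through $V'$. By flat base change and the projection formula,
$\kappa$ pushes forward to $U^ea\cdot U^eb$ on $G$, and $h^*\kappa$ pushes
forward to $\tilde a\cdot\tilde b$ on $Y$. Since $h_*h^*\kappa=\kappa$, the
second identity follows.
\end{proof}

\subsection{The quantum trace}
\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
If $k=n$, then the Grassmannian is a point, $t_{00}=1=\ly$, and
$t_{11}=Dt_{10}=0$. Let $0<k<n$. By \eqref{E:QK} we must show, for all classes
$a,b$ and all $d\ge0$, that
\begin{equation}\label{E:goal}
\langle\ly,a,b\rangle_d-\langle t_{00}a,b\rangle_d=\langle t_{11}a,b\rangle_{d-1},
\end{equation}
where the right side is $0$ for $d=0$. The case $d=0$ is
Theorem~\ref{thm:entries}(a). Let $d\ge1$ and $e=\min(d,n-k)$. By
Theorem~\ref{thm:entries}(b),
\[ t_{00}U^e-U^et_{00}=\sum_{s=0}^{e-1}U^{e-1-s}\,t_{10}\,U^s=U^{e-1}t_{10}. \]
By Proposition~\ref{prop:GW}, the left side of \eqref{E:goal} is therefore
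$\langle U^{e-1}t_{10}a,U^eb\rangle$.

If $d\le n-k$, then $e=d$. Using adjointness, then $DU=UD$ on
$\K_{k+1},\dots,\K_{k+d-1}$, and then $Dt_{10}=t_{11}$, we obtain
\[ \langle U^{d-1}t_{10}a,U^db\rangle
 =\langle DU^{d-1}t_{10}a,U^{d-1}b\rangle
 =\langle U^{d-1}t_{11}a,U^{d-1}b\rangle
 =\langle t_{11}a,b\rangle_{d-1}. \]

If $d>n-k$, then $e=n-k=\min(d-1,n-k)$. On $\K_{k+1}$ we have $U^{e-1}=U^eD$,
because both operators send every Schubert class to $\cO_{0\cdots0}$. Hence
\[ \langle U^{e-1}t_{10}a,U^eb\rangle=\langle U^et_{11}a,U^eb\rangle
 =\langle t_{11}a,b\rangle_{d-1}. \qedhere \]
\end{proof}

\begin{remark}\label{rmk:zero}
By \eqref{E:R}, the matrix $T(y)$ fixes $v_1\otimes v_{1\cdots1}$, so $t_{11}=1$
on $\K_0$. Together with Theorem~\ref{thm:entries}(a) this gives
$t_{00}+q\,t_{11}=\ly+q$ on $\K_0$. Since $\Gr(0,n)$ is a point, its quantum
product has no such term in $q$.
\end{remark}

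\appendix
\section{An example: the case $n=2$}
Put $z_m=-y/\ve_m$. From \eqref{E:T}, the operator $t_{00}$ acts by
\begin{align*}
\cO_{11}&\mapsto(1-z_1)(1-z_2)\cO_{11}, &
\cO_{01}&\mapsto(1-z_2)\cO_{01}+z_2\cO_{10},\\
\cO_{10}&\mapsto(1-z_1)\cO_{10}, &
\cO_{00}&\mapsto\cO_{00}.
\end{align*}
The operator $U$ sends $\cO_{11}$ to $\cO_{01}$, and both $\cO_{01}$ and
$\cO_{10}$ to $\cO_{00}$. The commutator $t_{10}=t_{00}U-Ut_{00}$ is then
\[ t_{10}\cO_{11}=z_1(1-z_2)\cO_{01}+z_2\cO_{10},\qquad
   t_{10}\cO_{01}=0,\qquad t_{10}\cO_{10}=z_1\cO_{00}. \]
The middle equality is the relation $t_{10}U=0$ on $\K_0$. Finally,
$t_{11}\cO_{10}=z_1D\cO_{00}=z_1\cO_{01}$. In $\QK_\T(\bP^1)$, where
$\cO_{01}=1$ and $\cO_{10}$ is the class of a point, we find
\[ \ly\star\cO_{10}=(1+y/\ve_1)\,\cO_{10}-q\,y/\ve_1 , \]
in agreement with \cite[Appendix~A]{GKM}.

\end{document}
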